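\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capp}{cap}

\begin{document}

\title{Thin hyperbolic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that hyperbolic $n$-space can be covered by equal balls of any prescribed radius so that no point is covered more than $(e+o(1))\,n\log n$ times, which matches the Euclidean bound of Erd\H{o}s and Rogers. The same bound holds in the complex, quaternionic and octonionic hyperbolic spaces, for horoballs, and for congruent copies of any sufficiently rounded convex body, whatever its size or shape.
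\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the amount of overlap that is needed to cover a negatively curved space by congruent convex bodies. In Euclidean space, overlap is usually measured by density. This is delicate in hyperbolic space, where a definite fraction of every region lies near its boundary, and averages can depend on the regions used to compute them; see \cite{Boroczky, BowenRadin}. We work with a pointwise quantity, which bounds all such averages at once.

\begin{definition}\label{d.covering}
Let $K$ be a closed subset of a Riemannian manifold $X$. A \emph{covering} of $X$ by $K$ is a locally finite family of images of $K$ under isometries of $X$ whose union is $X$. Its \emph{multiplicity} is the supremum, over $z\in X$, of the number of members that contain $z$.
\end{definition}

Rogers \cite{Rogers} showed that every convex body covers $\mathbb{R}^n$ with density $O(n\log n)$. Erd\H{o}s and Rogers \cite{ErdosRogers} then proved that, for large $n$, there is a covering of multiplicity at most
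\[
e\,(n\log n+n\log\log n+4n)\;.
\]
F\"uredi and Kang \cite{FurediKang} obtained a bound of the same order from the Lov\'asz Local Lemma. On the $n$-sphere, B\"or\"oczky and Wintsche \cite{BoroczkyWintsche} constructed coverings by equal balls of any radius less than $\pi/2$ with multiplicity at most $400\,n\log n$.

These arguments replace the space by a fine net, and they lose the logarithm of the number of net points in one body. For a hyperbolic ball of radius $r\geq 1$, this logarithm has order $n(r+\log n)$, so the resulting bound tends to infinity with $r$. Explicit hyperbolic coverings have been studied in low dimensions and for special radii; see, e.g., \cite{MolnarSzirmai}. As far as we know, it has remained open whether the Erd\H{o}s--Rogers bound holds for balls of all radii in the third geometry of constant curvature. Our first result shows that it does, with the same leading constant.

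Throughout, $X$ denotes a real, complex, quaternionic or octonionic hyperbolic space of real dimension $n\geq 2$. The metric is normalised so that the maximum of the sectional curvature is $-1$; the curvature then lies in $[-4,-1]$. We write
\[
M(n)=e\,n\log n+e\,n\log\log n+Cn\;,
\]
where $C$ is a sufficiently large absolute constant.

\begin{theorem}\label{t.balls}
For every $r>0$, there is a covering of $X$ by closed balls of radius $r$ with multiplicity at most $M(n)$.
\end{theorem}

The theorem of Erd\H{o}s and Rogers is not limited to balls, and neither is our method. For a nonempty compact set $L\subset X$ and $u\geq 0$, let
\[
N_u(L)=\{\,z\in X\mid d(z,L)\leq u\,\}\;.
\]

\begin{theorem}\label{t.bodies}
Let $K_0\subset X$ be any nonempty compact convex set, and let $\rho\geq 30$. Then there is a covering of $X$ by $N_\rho(K_0)$ with multiplicity at most $M(n)$.
\end{theorem}

\begin{example}
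The set $K_0$ may be a geodesic segment, a ball in a totally geodesic subspace, or the convex hull of finitely many points. In each case the bound stays the same while the diameter of $K_0$ tends to infinity. In particular, the ratio of circumradius to inradius plays no role.
\end{example}

The proof depends on the choice of a point at infinity, which we think of as lying above $X$. Every convex body then has a highest point, and the part of the body of nearly maximal height, its \emph{cap}, has bounded diameter. A cap is usually a negligible part of a large body. Nevertheless, almost all of the congruent copies that contain a \emph{given} point contain it in their caps. We can therefore cover $X$ by caps, using the Local Lemma as in \cite{FurediKang}, at a cost that does not depend on the size of the body.

This gives no control over the lower parts of the bodies. To control them, we go through the bodies from the top down and discard each one whose cap is contained in a body already kept. It turns out that the surviving bodies through any point fall into two groups, each of which has been counted in the random step. Organising a negatively curved space by height is an old device: it underlies B\"or\"oczky's example \cite{Boroczky} and the usual proof that hyperbolic spaces have finite asymptotic dimension \cite{Roe}.

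\begin{remark}
Both theorems are sharp up to the logarithmic factor. Indeed, the inverse of the exponential map at a point of $X$ is $1$-Lipschitz. It turns a covering of $X$ by a compact set into a closed cover of $\mathbb{R}^n$ by sets of bounded diameter, which has multiplicity at least $n+1$ by Lebesgue's covering theorem.
\end{remark}

\begin{remark}
The number $30$ has not been optimised, but some rounding is essential to our argument, and we do not know whether Theorem~\ref{t.bodies} holds for all convex bodies. Also, the construction singles out a point at infinity. It does not provide periodic coverings, nor isometry-invariant random ones in the sense of \cite{BowenRadin}.
\end{remark}

In the last section we let the radius tend to infinity and obtain the same bound for horoballs.

\section{Preliminaries}\label{s.prelim}

We write $D(x,r)$ for the closed ball of centre $x$ and radius $r$, and $v(r)$ for its volume. Fix a base point $o\in X$. All constants implicit in $O(\cdot)$ are absolute.

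Let $G$ be the identity component of the isometry group of $X$. It is unimodular and acts transitively with compact stabilisers. Hence its Haar measure $\mu$ can be normalised so that
\begin{equation}\label{e.haar}
\mu(\{\,g\in G\mid x\in gE\,\})=\vol(E)
\end{equation}
for every $x\in X$ and every Borel set $E\subset X$. In polar coordinates, the volume density is a constant multiple of
\[
S(t)=(\sinh t)^{n-1}(\cosh t)^m\;,
\]
where $m\in\{0,1,3,7\}$ and $m\leq n-1$; see \cite{Helgason}.

Fix a point $\xi$ at infinity. For $z\in X$ and $s\geq 0$, let $z_s$ be the point at distance $s$ from $z$ on the ray from $z$ to $\xi$. The \emph{height} $h\colon X\to\mathbb{R}$ is the negative of a Busemann function at $\xi$. It is $1$-Lipschitz, its gradient points towards $\xi$, and
\begin{equation}\label{e.height}
h(z_s)=h(z)+s\;,\qquad \lim_{s\to\infty}\big(d(z_s,c)-s\big)=h(z)-h(c)
\end{equation}
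for all $z,c\in X$. We will use two standard consequences of the upper curvature bound.
\begin{enumerate}[(a)]
\item For every unit speed geodesic $\gamma$ and every $c\in X$, the function $\phi(s)=\cosh d(\gamma(s),c)$ satisfies $\phi''\geq\phi$. This is Hessian comparison \cite{Petersen}.
\item The map $z\mapsto z_s$ is a diffeomorphism with Jacobian at most $e^{-(n-1)s}$, because the principal curvatures of horospheres are at least $1$ \cite{HeintzeImHof}.
\end{enumerate}

\begin{lemma}\label{l.volume}
Let $L\subset X$ be nonempty and compact, and let $w(u)=\vol N_u(L)$. For $0<a\leq b$,
\[
e^{(n-1)(b-a)}\leq \frac{w(b)}{w(a)}\leq \Big(\frac ba\Big)^n e^{2n(b-a)}\;.
\]
\end{lemma}

\begin{proof}
The inverse of $z\mapsto z_{b-a}$ moves every point a distance $b-a$, so it maps $N_a(L)$ into $N_b(L)$. The lower bound now follows from~(b).

For the upper bound, put $W(t)=t^ne^{2nt}$. We have
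\[
(\log S)'\leq (n-1)(1/t+2)\leq (\log W')'\;.
\]
So $S/W'$ is non-increasing, and hence so is $v/W$. It remains to show that $w(b)/w(a)\leq v(b)/v(a)$.

Suppose first that $L$ is finite. Partition $X$ into the Voronoi cells of the points of $L$, breaking ties by a fixed ordering. Each cell is star-shaped about its centre. Let $R(\omega)\in[0,\infty]$ be its extent in the direction $\omega$. The cell contributes to $w(u)$ the average over $\omega$ of $v(\min\{u,R(\omega)\})$, and this average divided by $v(u)$ is non-increasing in $u$. This proves the claim for finite sets.

In general, take a finite $\eta$-dense subset $L'\subset L$. Then $N_b(L)\subset N_{b+\eta}(L')$ and $N_a(L')\subset N_a(L)$, so $w(b)/w(a)\leq v(b+\eta)/v(a)$. Let $\eta\to0$.
\end{proof}

We recall the symmetric form of the Local Lemma \cite[Corollary~5.1.2]{AlonSpencer}.

\begin{lemma}\label{l.lll}
Consider finitely many events, each of probability at most $p$, and each mutually independent of all but at most $\Delta-1$ of the others. If $ep\Delta\leq 1$, then with positive probability none of them occurs.
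\end{lemma}

The last lemma of this section reduces our theorems to statements about bounded regions.

\begin{lemma}\label{l.compact}
Let $K\subset X$ be compact, and let $\delta,M>0$. Suppose that, for every $R>0$, there is a finite family of sets $g_iK$, with $g_i\in G$, such that
\begin{enumerate}[(i)]
\item the family covers $D(o,R)$, and
\item every point of $D(o,R)$ is within distance $\delta$ of at most $M$ members.
\end{enumerate}
Then there is a covering of $X$ by $K$ with multiplicity at most $M$.
\end{lemma}

\begin{proof}
Number the members of each family by increasing distance from $o$. Fix $s>0$ and a finite $\delta$-dense subset of $D(o,s)$. Every member that meets $D(o,s)$ is within distance $\delta$ of a point of this subset. So, for $R\geq s$, the number of such members is bounded in terms of $s$, and the corresponding $g_i$ lie in a compact subset of $G$.

Choose a sequence $R\to\infty$ along which, for each $i$, the isometry $g_i$ converges, leaves every compact set, or is eventually undefined. The limits define a locally finite family of copies of $K$. A given point $z$ eventually lies in a member of bounded index, so it lies in a limit copy. If $z$ lay in more than $M$ limit copies, then (ii) would fail for large $R$.
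\end{proof}

\section{Convex sets seen from a point at infinity}\label{s.geometry}

In this section we describe how a convex body sits in relation to the rays that run to $\xi$. We begin with an estimate for the distance between two such rays.

\begin{lemma}\label{l.rays}
For $z,c\in X$ and $s,u\geq 0$,
\[
\cosh d(z_s,c_u)\leq \cosh\big(h(z_s)-h(c_u)\big)+e^{-s-u}\cosh d(z,c)\;.
\]
\end{lemma}

\begin{proof}
Let $y\in X$ and $\phi(s)=\cosh d(z_s,y)$. Since $\phi''\geq \phi$, for $T>s$ we have
\[
\phi(s)\leq\frac{\sinh(T-s)\,\phi(0)+\sinh(s)\,\phi(T)}{\sinh T}\;.
\]
By~(\ref{e.height}), $e^{-T}\phi(T)\to\frac12e^{h(z)-h(y)}$ as $T\to\infty$. Therefore
\[
\cosh d(z_s,y)\leq \tfrac12e^{h(z_s)-h(y)}+e^{-s}\cosh d(z,y)\;.
\]
Take $y=c_u$. Then bound the last term by the same inequality, applied to the ray from $c$ and the point $z$:
\[
e^{-s}\cosh d(c_u,z)\leq\tfrac12e^{h(c_u)-h(z_s)}+e^{-s-u}\cosh d(c,z)\;.\qedhere
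\]
\end{proof}

For a nonempty compact convex set $L$, let $H(L)=\max_L h$, and let $p(L)$ be a point of $L$ where the maximum is attained.

\begin{lemma}\label{l.convex}
Let $c\in L$. Then
\begin{enumerate}[(i)]
\item $d(c,p(L))\leq H(L)-h(c)+\log 2$, and
\item $d(c_u,L)\leq \log(9/2)$ for $0\leq u\leq H(L)-h(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=p(L)$ and $H=H(L)$. We may assume that $c\neq p$. On the segment from $p$ to $c$, the height is largest at $p$, so this segment makes an angle of at least $\pi/2$ with the ray from $p$ to $\xi$. Thus $\phi(s)=\cosh d(p_s,c)$ satisfies $\phi'(0)\geq0$. Together with $\phi''\geq\phi$, this gives $\phi(s)\geq\phi(0)\cosh s$. Letting $s\to\infty$, we get $\cosh d(p,c)\leq e^{H-h(c)}$, which implies~(i).

For (ii), note that $u\leq d(c,p)$. Let $c'\in L$ be the point of the segment from $c$ to $p$ at distance $u$ from $c$. By~(i),
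\[
h(c)+u\geq h(c')\geq H-d(c,p)+u\geq h(c)+u-\log 2\;.
\]
Lemma~\ref{l.rays} now gives
\[
\cosh d(c_u,c')\leq\cosh(\log 2)+e^{-u}\cosh u\leq 9/4\;.\qedhere
\]
\end{proof}

Fix $\rho>0$ for the rest of this section.

\begin{definition}
The \emph{summit} of $N_\rho(L)$ is the point $q(L)=p(L)_\rho$, whose height is $H(L)+\rho$. The \emph{lead} of $L$ over a point $z$ is
\[
t(L,z)=H(L)+\rho-h(z)\;.
\]
\end{definition}

Note that $t(L,\cdot)$ is $1$-Lipschitz and that $t(L,z_s)=t(L,z)-s$. The next proposition says that a point of $N_\rho(L)$ with small lead is close to the summit. If the lead is large, then the ray from the point to $\xi$ has a long stretch deep inside $N_\rho(L)$.

\begin{proposition}\label{p.geometry}
Suppose that $d(z,L)\leq\rho+1$, and let $t=t(L,z)$.
\begin{enumerate}[(i)]
\item We have $d(z,q(L))\leq t+4$.
\item If $0\leq k\leq\rho$ and $k\leq s\leq t-k$, then $d(z_s,L)\leq\rho-k+4$.
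\end{enumerate}
\end{proposition}

\begin{proof}
Write $p=p(L)$ and $H=H(L)$, and choose $c\in L$ with $d(z,c)\leq\rho+1$. Then $0\leq H-h(c)\leq t+1$. In particular $t\geq-1$, so $\cosh t\leq e^{t+2}$. By Lemma~\ref{l.convex}(i),
\[
d(z,p)\leq\rho+t+2+\log 2\;.
\]
Lemma~\ref{l.rays} gives
\[
\cosh d(z,p_\rho)\leq\cosh t+e^{-\rho}\cosh d(z,p)\leq 3e^{t+2}\;.
\]
Since $\log 6<2$, this proves~(i).

To prove (ii), choose $u\in[0,H-h(c)]$ so that $h(c_u)$ is as close as possible to $h(z_s)$. If $h(z_s)>H$, these heights differ by $\rho-(t-s)\leq\rho-k$. If $h(z_s)<h(c)$, they differ by $h(c)-h(z)-s\leq\rho+1-k$. In the remaining case they are equal. So Lemma~\ref{l.rays} gives
\[
\cosh d(z_s,c_u)\leq\cosh(\rho+1-k)+e^{-k}\cosh(\rho+1)\leq 2e^{\rho+1-k}\;.
\]
Using Lemma~\ref{l.convex}(ii), we conclude that
\[
d(z_s,L)\leq\rho+1-k+\log 4+\log(9/2)<\rho-k+4\;.\qedhere
\]
\end{proof}

Define the \emph{cap} of $L$ by
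\[
\capp(L)=\{\,z\in N_\rho(L)\mid t(L,z)\leq 11\,\}\;.
\]
By Proposition~\ref{p.geometry}(i),
\begin{equation}\label{e.cap}
\capp(L)\subset D(q(L),15)\;.
\end{equation}

\begin{corollary}\label{c.swallow}
Let $\rho\geq30$, and let $L$ and $L'$ be compact convex sets, both within distance $\rho+1$ of a point $z$. If
\[
t(L,z)\geq 29\quad\text{and}\quad t(L',z)\geq t(L,z)+23\;,
\]
then $\capp(L)\subset N_\rho(L')$.
\end{corollary}

\begin{proof}
Let $s=t(L,z)-3$. Proposition~\ref{p.geometry}(ii), with $k=3$, gives $d(z_s,L)\leq\rho+1$. Since $t(L,z_s)=3$, part~(i) gives $d(z_s,q(L))\leq7$. Hence $\capp(L)\subset D(z_s,22)$ by~(\ref{e.cap}).

On the other hand, $26\leq s\leq t(L',z)-26$. So part~(ii), with $k=26$, gives $d(z_s,L')\leq\rho-22$.
\end{proof}

\section{Covering by caps}\label{s.covering}

We now prove Theorems~\ref{t.balls} and~\ref{t.bodies} together. Let $K=N_\rho(K_0)$, where $K_0$ is nonempty, compact and convex. We assume that one of the following holds:
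\begin{itemize}
\item $\rho\geq30$ (the \emph{large case}), or
\item $\rho<30$ and $K_0$ is a point (the \emph{small case}).
\end{itemize}
Put $w(u)=\vol N_u(K_0)$, and
\[
\ell=\log(3n)\;,\qquad \sigma=\min\{\rho,1\}\;,\qquad \delta=\frac{\sigma}{10\,n\ell}\;,\qquad \theta=\frac{n-1}2\;.
\]
Fix a maximal $\delta$-separated set $Y\subset X$. Every point of $X$ is within distance $\delta$ of $Y$.

We attach three subsets of $G$ to each $x\in Y$. In the large case, they are
\begin{align*}
A_x&=\{\,g\mid d(x,gK_0)\leq\rho-\delta,\ t(gK_0,x)\leq10\,\}\;,\\
B_x&=\{\,g\mid d(x,gK_0)\leq\rho+2\delta,\ t(gK_0,x)\leq41\,\}\;,\\
F_x&=\{\,g\mid d(x,gK_0)\leq\rho-1,\ t(gK_0,x)\leq30\,\}\;.
\end{align*}
In the small case, we omit the conditions on the lead from $A_x$ and $B_x$, and we set $F_x=\emptyset$. In both cases these sets are compact, and $A_x\cup F_x\subset B_x$. The set $A_x$ will provide a body that covers the points near $x$, while $B_x$ and $F_x$ will count the two groups of bodies mentioned in the introduction.

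\begin{lemma}\label{l.measures}
Let $\alpha=(1-e^{-\theta})\,w(\rho-\delta)$. For every $x\in Y$,
\[
\mu(A_x)\geq\alpha\;,\qquad \mu(B_x)\leq\beta\alpha\;,\qquad \mu(F_x)\leq3e^{-\theta}\alpha\;,
\]
where $\beta=e^{1/\ell}/(1-e^{-\theta})=1+O(1/\ell)$.
\end{lemma}

\begin{proof}
Since $\delta\leq\sigma/20$, Lemma~\ref{l.volume} gives
\[
\frac{w(\rho+2\delta)}{w(\rho-\delta)}\leq\exp\Big(\frac{3n\delta}{\rho-\delta}+6n\delta\Big)\leq e^{1/\ell}\;.
\]
With~(\ref{e.haar}), this proves the bound for $B_x$. The other two bounds are clear in the small case.

In the large case, Lemma~\ref{l.volume} gives $w(\rho-1)\leq e^{-\theta}w(\rho-\delta)$. This proves the bound for $F_x$, because $1-e^{-\theta}\geq1/3$. Now suppose that $d(x,gK_0)\leq\rho-\delta$ but $g\notin A_x$. Then $t(gK_0,x)>10$, so Proposition~\ref{p.geometry}(ii), with $k=s=5$, gives
\[
d(x_5,gK_0)\leq\rho-1\;.
\]
The point $x_5$ does not depend on $g$. By~(\ref{e.haar}), the set of all such $g$ has measure at most $w(\rho-1)$. Therefore $\mu(A_x)\geq w(\rho-\delta)-w(\rho-1)\geq\alpha$.
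\end{proof}

\begin{lemma}\label{l.dependence}
For each $x\in Y$, the number of $y\in Y$ with $B_x\cap B_y\neq\emptyset$ is at most
\[
\Delta=(1+1800\,n\ell)^ne^{180n}\;.
\]
\end{lemma}

\begin{proof}
Let $g\in B_x\cap B_y$. In the large case, both $x$ and $y$ are within distance $45$ of $q(gK_0)$, by Proposition~\ref{p.geometry}(i). In the small case, $d(x,y)\leq2\rho+4\delta\leq3\rho$. Either way, $d(x,y)\leq90\sigma$.

The open balls of radius $\delta/2$ about the points of $Y$ are disjoint. So the number of such $y$ is at most $v(90\sigma+\delta/2)/v(\delta/2)$, which is at most $\Delta$ by Lemma~\ref{l.volume}.
\end{proof}

Put
\[
\Lambda=\log(3e\Delta)\;,\qquad k_1=\Lambda+(e-1)\beta\Lambda\;,\qquad k_2=4\Lambda/\theta\;.
\]
Then $\Lambda=n\log(n\ell)+O(n)$, $k_1=e\Lambda+O(n)$ and $k_2=O(\ell)$. We choose the constant $C$ in the definition of $M(n)$ so that
\begin{equation}\label{e.total}
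k_1+k_2\leq M(n)\quad\text{for all }n\geq2\;.
\end{equation}

\begin{proposition}\label{p.random}
For every finite set $Y'\subset Y$, there is a finite set $Z\subset G$ such that, for all $x\in Y'$,
\[
Z\cap A_x\neq\emptyset\;,\qquad |Z\cap B_x|\leq k_1\;,\qquad |Z\cap F_x|\leq k_2\;.
\]
\end{proposition}

\begin{proof}
Let $Z$ be a Poisson process on $\bigcup_{x\in Y'}B_x$ with intensity measure $(\Lambda/\alpha)\mu$. By Lemma~\ref{l.measures}, the first condition fails at $x$ with probability at most $e^{-\Lambda}$.

A Poisson variable $P$ with mean at most $a$ satisfies
\[
\mathbb{P}(P\geq k)\leq\exp\big(a(e^\tau-1)-\tau k\big)\qquad(\tau>0)\;.
\]
Taking $a=\beta\Lambda$ and $\tau=1$, we see that the second condition fails with probability at most $e^{-\Lambda}$. Taking $a=3e^{-\theta}\Lambda$ and $\tau=\theta$, we see that the same is true of the third.

Thus the event that some condition fails at $x$ has probability at most $3e^{-\Lambda}=1/(e\Delta)$. It is determined by $Z\cap B_x$, so it is mutually independent of the events at all the points $y$ with $B_x\cap B_y=\emptyset$. Lemmas~\ref{l.dependence} and~\ref{l.lll} complete the proof.
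\end{proof}

We now carry out the selection from the top down. Property~(iii) below is needed only in the last section.

\begin{proposition}\label{p.finite}
For every $R>0$, there is a finite family $\mathcal{L}$ of sets of the form $gK_0$, with $g\in G$, such that
\begin{enumerate}[(i)]
\item the sets $N_\rho(L)$, for $L\in\mathcal{L}$, cover $D(o,R)$;
\item every $z\in D(o,R)$ satisfies $d(z,L)\leq\rho+\delta$ for at most $M(n)$ members $L\in\mathcal{L}$; and
\item in the large case, $d(q(L),L')>\rho-15$ for all $L,L'\in\mathcal{L}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p.random} with $Y'=Y\cap D(o,R+\diam K+2)$.

In the small case, let $\mathcal{L}$ consist of all the sets $gK_0$ with $g\in Z$. Given $z\in D(o,R)$, choose $x\in Y'$ with $d(x,z)\leq\delta$. Any element of $Z\cap A_x$ gives a ball that contains $z$, and every $g\in Z$ with $d(z,gK_0)\leq\rho+\delta$ belongs to $B_x$. This proves (i) and~(ii).

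In the large case, list the sets $gK_0$, for $g\in Z$, in order of non-increasing $H$. Go through the list, and keep a set $L$ unless $\capp(L)\subset N_\rho(L')$ for some $L'$ that has already been kept. Let $\mathcal{L}$ be the family of sets that are kept. By construction,
\begin{equation}\label{e.kept}
\capp(L)\not\subset N_\rho(L')\quad\text{whenever }L,L'\in\mathcal{L}\text{ and }H(L')>H(L)\;.
\end{equation}

Let $z\in D(o,R)$, and choose $x\in Y'$ with $d(x,z)\leq\delta$. If $g\in Z\cap A_x$, then $z\in\capp(gK_0)$. Whether or not $gK_0$ was kept, its cap is contained in $N_\rho(L)$ for some $L\in\mathcal{L}$. This proves~(i).

To prove (ii), let $\mathcal{L}_z$ be the family of those $L\in\mathcal{L}$ with $d(z,L)\leq\rho+\delta$. If $L=gK_0\in\mathcal{L}_z$ and $t(L,z)\leq40$, then $g\in B_x$. So there are at most $k_1$ members with lead at most $40$.

Suppose that there are other members, and let $t^*>40$ be the largest lead over $z$ of a member of $\mathcal{L}_z$. Since each summit belongs to its body, $t^*\leq\diam K+\delta$. Put $s=t^*-29$, and choose $y\in Y$ with $d(y,z_s)\leq\delta$; then $y\in Y'$. Let $L=gK_0\in\mathcal{L}_z$ satisfy $t(L,z)>40$. By Corollary~\ref{c.swallow} and~(\ref{e.kept}), we must have $t(L,z)>t^*-23$. Hence
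\[
6\leq s\leq t(L,z)-6\quad\text{and}\quad t(L,z_s)\leq29\;.
\]
Proposition~\ref{p.geometry}(ii), with $k=6$, gives $d(z_s,L)\leq\rho-2$. It follows that $g\in F_y$. The point $y$ is the same for all these members, so there are at most $k_2$ of them. Now (ii) follows from~(\ref{e.total}).

Finally, suppose that $d(q(L),L')\leq\rho-15$ for some $L,L'\in\mathcal{L}$. Then $\capp(L)\subset N_\rho(L')$ by~(\ref{e.cap}). Moreover, $H(L)+\rho=h(q(L))\leq H(L')+\rho-15$, so $H(L')>H(L)$. This contradicts~(\ref{e.kept}) and proves~(iii).
\end{proof}

A point $z$ is within distance $\delta$ of $N_\rho(L)$ exactly when $d(z,L)\leq\rho+\delta$. So Proposition~\ref{p.finite} and Lemma~\ref{l.compact} give a covering of $X$ by $K$ with multiplicity at most $M(n)$. The large case is Theorem~\ref{t.bodies}, and the two cases with $K_0$ a point give Theorem~\ref{t.balls}.

\section{Coverings by horoballs}\label{s.horoballs}

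We finish by passing to the limit of infinite radius. The only danger is that one of the balls might exhaust the whole space, and Proposition~\ref{p.finite}(iii) lets us avoid this.

\begin{proposition}
There is a covering of $X$ by closed horoballs with multiplicity at most $M(n)$.
\end{proposition}

\begin{proof}
For each integer $j\geq30$, apply Proposition~\ref{p.finite} with $K_0$ a point, $\rho=j$ and $R=3j$. The number $\delta$ does not depend on $j$. One of the balls contains $o$, and its summit $q$ satisfies $D(q,j)\subset D(o,3j)$. Move the whole family by an isometry that sends $q$ to $o$.

Let $c_{j,1},c_{j,2},\ldots$ be the resulting centres, in order of increasing distance from $o$, and put $f_{j,i}=d(\cdot,c_{j,i})-j$. Then $f_{j,i}(o)>-15$ for all $i$. Moreover, every $z\in D(o,j)$ satisfies $f_{j,i}(z)\leq0$ for at least one $i$, and $f_{j,i}(z)\leq\delta$ for at most $M(n)$ values of $i$.

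As in the proof of Lemma~\ref{l.compact}, for each $s>0$ the number of indices $i$ with $f_{j,i}(o)\leq s$ is bounded independently of $j\geq s$. Pass to a subsequence such that, for each $i$, either $f_{j,i}(o)$ tends to infinity or is eventually undefined, or else both $f_{j,i}(o)$ and the direction of $c_{j,i}$ from $o$ converge. In the latter case $d(o,c_{j,i})\to\infty$, so $f_{j,i}$ converges locally uniformly to a Busemann function $f_i$.

The horoballs $\{f_i\leq0\}$ form a locally finite family, and any two of them are congruent. A given point $z$ satisfies $f_{j,i}(z)\leq0$ for some $i$ that is bounded independently of $j$, so it lies in one of the horoballs. If $z$ lay in more than $M(n)$ of them, then for large $j$ we would have $f_{j,i}(z)\leq\delta$ for more than $M(n)$ indices $i$, which is impossible.
\end{proof}

\end{document}
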